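\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\m}{^{-1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Iterated endomorphisms of hyperbolic and lacunary hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kernels and the images of the iterates of an endomorphism of a negatively curved group.
We prove that every hyperbolic group is uniformly Hopfian, which answers a question of Delzant and Potyagailo.
For torsion-free lacunary hyperbolic groups we prove a form of Fitting's lemma that describes all endomorphisms.
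In particular these groups are strongly Hopfian.
We also construct a torsion-free lacunary hyperbolic group that is not uniformly Hopfian, and a lacunary hyperbolic group that is not strongly Hopfian.
\end{abstract}

\tableofcontents

\section{Introduction}

Ol'shanski\u\i, Osin and Sapir call a finitely generated group \emph{lacunary hyperbolic} when at least one of its asymptotic cones is a real tree \cite{OOS}.
Such a group is a direct limit of hyperbolic groups, but it can be very far from hyperbolic: the class contains Tarski monsters, infinite torsion groups and amenable groups of exponential growth.
Still, it retains one of the deep algebraic features of hyperbolic groups.
Hyperbolic groups are Hopfian, by the work of Sela \cite{Sela99} and of Weidmann and Reinfeldt \cite{WR}, and Coulon and Guirardel extended this to all lacunary hyperbolic groups \cite{CG}.

\medskip
The Hopf property only concerns surjective endomorphisms.
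This article is about arbitrary ones.
The model is Fitting's lemma: an endomorphism of a module of finite length becomes an automorphism of its image after a bounded number of iterations.
Given an endomorphism $\phi$ of a group $G$, consider the chain
\[
\ker\phi\ \subset\ \ker\phi^2\ \subset\ \ker\phi^3\ \subset\ \cdots
\]
The \emph{ascent} $\nu(\phi)\in\mathbb N\cup\{\infty\}$ is the least $N\geq 0$ such that $\ker\phi^N=\ker\phi^{N+1}$.
The group $G$ is \emph{strongly Hopfian} if every endomorphism has finite ascent, and \emph{uniformly Hopfian} if the ascent is bounded independently of the endomorphism.
Both properties imply the Hopf property.

Hyperbolic groups are strongly Hopfian because they are equationally Noetherian \cite{Sela09,WR}, but this argument gives no bound.
The question whether they are uniformly Hopfian goes back to Delzant and Potyagailo \cite{DP}.
Dimension arguments in representation varieties are not available, since hyperbolic groups need not be linear \cite{Kap}, or even residually finite \cite{OAI}.

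\begin{mthm}[see Theorem~\ref{res: uniform}]\label{A}
Every hyperbolic group is uniformly Hopfian. So is each of its finitely generated subgroups.
\end{mthm}

Lacunary hyperbolic groups need not be equationally Noetherian \cite[Section~4]{CG}, so for them even the finiteness of the ascent is a problem.
In the absence of torsion we solve it, and we describe the endomorphism on the image of a high iterate.
No fixed point property for actions on trees is assumed.

\begin{mthm}[see Theorem~\ref{res: fitting}]\label{B}
Let $\phi$ be an endomorphism of a torsion-free lacunary hyperbolic group $G$.
There is an integer $M$ such that $\phi$ is injective on $\phi^M(G)$, and
\[
\phi^M(G)=P_1*\dots*P_p*F,
\]
where $F$ is free and $\phi$ maps each $P_i$ into a conjugate of some $P_{\sigma(i)}$.
If $i$ is a periodic point of $\sigma$, then $\phi$ maps $P_i$ onto that conjugate.
In particular $G$ is strongly Hopfian.
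\end{mthm}

If $G$ has Serre's property (FA), this is Fitting's lemma in its usual form: $G=\ker\phi^M\rtimes\phi^M(G)$, and $\phi$ restricts to an automorphism of $\phi^M(G)$ (Corollary~\ref{res: FA}).

\medskip
Neither conclusion holds in the next larger class.

\begin{mthm}[see Theorems~\ref{res: not strong} and \ref{res: not uniform}]\label{C}
There is a lacunary hyperbolic group that is not strongly Hopfian.
There is a torsion-free lacunary hyperbolic group that is not uniformly Hopfian.
\end{mthm}

Thus hyperbolic groups are uniformly Hopfian, torsion-free lacunary hyperbolic groups are strongly Hopfian, and lacunary hyperbolic groups are Hopfian, and none of the last two assertions can be upgraded to the preceding property.

\medskip
Theorems~\ref{A} and \ref{B} share one tool, a complexity for splittings over finite groups that drops under suitable proper epimorphisms (Proposition~\ref{res: complexity}).
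In the torsion-free case it is a variant of Scott's complexity.
To allow torsion we compute it as a von Neumann dimension, in the spirit of Linnell \cite{Lin} and Peterson--Thom \cite{PT}.

For Theorem~\ref{A}, we use Makanin--Razborov diagrams to transfer an endomorphism to smaller and smaller limit groups, until the complexity applies.
For Theorem~\ref{B}, we lift the endomorphism to the approximating hyperbolic groups, as in \cite{CG}.
The ascents of the lifts are not bounded a priori.
We decompose the eventual image of each lift as a free product, and show that new relations can only enlarge the ascent at the cost of lowering the complexity of this decomposition.
The construction of the decomposition adapts ideas of Takahasi \cite{Tak} and Imrich--Turner \cite{IT} for free groups, and the co-Hopf arguments of Rips--Sela \cite{RS} and Sela \cite{Sela97}.
For endomorphisms of a single torsion-free hyperbolic group, the closest earlier results are in \cite{Sela99} and \cite{Groves}.

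\medskip
We do not know whether Theorem~\ref{B} has an analogue when the finite subgroups of $G$ have bounded order.
Our method also depends on lifting endomorphisms, so it does not reach the Hopf problem for free Burnside groups recalled in \cite{CS}.

\section{Preliminaries}

We write $\iota_g$ for the map $x\mapsto gxg\m$.
Actions on trees are simplicial and without inversion.
A \emph{splitting} is a minimal action on a tree, which may be a point.
A subgroup is \emph{elliptic} if it fixes a vertex.

\subsection{The ascent}

Note that $\nu(\phi)\leq N$ if and only if $\phi$ is injective on the image of $\phi^N$.
In this case $\ker \phi^j=\ker\phi^N$ for all $j\geq N$.
It follows that $\nu(\phi)\leq 2\nu(\phi^2)$, and that a surjective endomorphism with finite ascent is injective.

\begin{lemm}\label{res: ab}
Let $a\colon H\to G$ and $b\colon G\to H$ be homomorphisms. Then $\nu(ab)\leq \nu(ba)+1$.
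\end{lemm}

\begin{proof}
Let $N=\nu(ba)$ be finite, and suppose that $(ab)^{N+2}(x)=1$.
Then $(ba)^{N+2}$ kills $b(x)$, hence so does $(ba)^N$.
Therefore $(ab)^{N+1}(x)=a(ba)^Nb(x)=1$.
\end{proof}

\subsection{Lacunary hyperbolic groups}

We use the following characterization, in the form given in \cite[Section~2]{CG}.

\begin{theo}[{\cite[Theorem~3.3]{OOS}}]\label{res: OOS}
A finitely generated group $G$ is lacunary hyperbolic if and only if it is the direct limit of a sequence of epimorphisms $G_0\to G_1\to\cdots$ with the following property.
With respect to the images of a finite generating set of $G_0$, the group $G_k$ is $\delta_k$-hyperbolic, the map $G_k\to G$ is injective on the ball of radius $\rho_k$, and $\rho_k/\delta_k\to\infty$.
\end{theo}

We take $\delta_k\geq1$.
A finite subgroup of $G_k$ is conjugate into the ball of radius $4\delta_k+2$ \cite[III.$\Gamma$.3.2]{BH}.
Hence, if $G$ is torsion-free, so is $G_k$ for $k$ large.

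\begin{prop}[{\cite[Section~3.1]{CG}}]\label{res: lift}
Let $\phi$ be an endomorphism of $G$.
After discarding finitely many terms of the sequence, there are endomorphisms of the groups $G_k$ that commute with the maps $G_k\to G_{k+1}$ and induce $\phi$ on $G$.
\end{prop}

We denote all these lifts by $\phi$.

\section{A complexity for splittings over finite groups}

Let $T$ be a splitting of a finitely generated group $A$ with finite edge stabilizers.
The graph $A\backslash T$ is finite.
We set
\[
\kappa(T)=1+\sum_{e}\frac1{|A_e|}-\sum_{v}\frac1{|A_v|},
\]
where $e$ and $v$ run over the edges and vertices of $A\backslash T$, and $1/\infty=0$.
If $A$ is torsion-free and $T$ is dual to a decomposition $A=P_1*\dots*P_p*F_r$, with each $P_i$ a non-trivial vertex stabilizer, then $\kappa(T)=p+r$.

\begin{prop}\label{res: complexity}
Let $T$ and $T'$ be splittings of finitely generated groups $A$ and $B$, with finite edge stabilizers.
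Let $\theta\colon A\to B$ be an epimorphism.
Assume that $\theta$ is injective on every vertex stabilizer of $T$, and that the image of every infinite one is elliptic in $T'$.
Then $0\leq\kappa(T')\leq\kappa(T)$.
If $\kappa(T')=\kappa(T)$, then $\theta$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\U$ be the algebra of operators affiliated to the von Neumann algebra of $B$.
Right $\U$-modules have a dimension that is additive on short exact sequences, equals $1$ on $\U$, and is positive on non-zero submodules of $\U$ \cite[Chapter~8]{Luck}.
The group $B$ acts on $\U$ on the left, and the invariants of a subgroup $H$ form a right submodule $\U^H$ of dimension $1/|H|$.
We let $A$ act through $\theta$.

Let $Z(T)$ be the module of cocycles $A\to\U$ whose restriction to each vertex stabilizer is a coboundary.
It contains the module of coboundaries, which is isomorphic to $\U/\U^A$.
The Mayer--Vietoris sequence of $T$ gives an exact sequence
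\[
0\to \U^A\to\bigoplus_v\U^{A_v}\to\bigoplus_e\U^{A_e}\to Z(T)/\{\text{coboundaries}\}\to0.
\]
Since $\theta$ is injective on stabilizers, $\dim Z(T)=\kappa(T)$.
In the same way the module $Z(T')$ of cocycles on $B$ has dimension $\kappa(T')$.
A cocycle on a finite group with values in $\U$ is a coboundary.
So precomposition with $\theta$ embeds $Z(T')$ in $Z(T)$, which proves the inequalities.

Assume that $K=\ker\theta$ is non-trivial.
It acts freely on $T$, so the graph $K\backslash T$ contains an embedded cycle.
Lift this cycle to a segment $[x,kx]$ with $k\in K$, and let $e$ be an oriented edge of this segment.
Let $\pi=\sum_{h\in A_e}\theta(h)$.
Define a function $f$ on oriented edges by $f(ge)=\theta(g)\pi$ and $f(g\bar e)=-\theta(g)\pi$ for $g\in A$, and $f=0$ elsewhere.
Let $c(g)$ be the sum of $f$ along $[x,gx]$.
Then $c$ is a cocycle.
On the stabilizer of a vertex $v$ it is given by $c(g)=b-\theta(g)b$, where $b$ is the sum of $f$ along $[x,v]$.
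Thus $c\in Z(T)$.

The edges of $[x,kx]$ have distinct images in $K\backslash T$.
Hence $c(k)$ is a non-empty signed sum of terms $\theta(g)\pi$, supported on distinct cosets of $\theta(A_e)$.
So $c(k)\neq0$, and evaluation at $k$ is a non-zero linear map $Z(T)\to\U$.
Its kernel has dimension less than $\kappa(T)$ and contains the image of $Z(T')$.
\end{proof}

\begin{defi}
A homomorphism is \emph{locally injective} if it is injective on every finite subgroup and on every finitely generated one-ended subgroup.
\end{defi}

\begin{coro}\label{res: loc inj}
Let $L$ be a finitely generated group whose finite subgroups have bounded order.
The locally injective endomorphisms of $L$ have uniformly bounded ascent.
\end{coro}

\begin{proof}
Let $D$ be a common multiple of the orders of the finite subgroups.
By Linnell's theorem \cite{Lin}, every finitely generated subgroup of $L$ has a splitting with finite edge stabilizers, whose vertex stabilizers are finitely generated and either finite or one-ended.
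Fix such a splitting $T_0$ of $L$.

Let $\phi$ be locally injective, and choose such a splitting $T_j$ of $\phi^j(L)$ for each $j\geq1$.
A one-ended group is elliptic in every splitting over finite groups.
So Proposition~\ref{res: complexity} applies to $\phi\colon\phi^j(L)\to\phi^{j+1}(L)$.
For $j<\nu(\phi)$ this map is not injective, hence $0\leq \kappa(T_{j+1})\leq\kappa(T_j)-1/D$.
Therefore $\nu(\phi)\leq D\kappa(T_0)$.
\end{proof}

\section{The uniform Hopf property}

Let $\Gamma$ be a hyperbolic group.
A \emph{$\Gamma$-limit group} is a finitely generated group that is fully residually $\Gamma$.
Its finite subgroups embed in $\Gamma$, so they have bounded order.
We need two results, due to Sela \cite{Sela09} when $\Gamma$ is torsion-free and to Weidmann and Reinfeldt in general.
The first follows from the fact that $\Gamma$ is equationally Noetherian.
The second is the existence of Makanin--Razborov diagrams, of which we only retain the terminal groups.

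\begin{theo}[\cite{WR}]\label{res: MR}
Let $\Gamma$ be a hyperbolic group.
\begin{enumerate}
\item There is no infinite sequence $L_0\to L_1\to\cdots$ of non-injective epimorphisms between $\Gamma$-limit groups.
\item For every finitely generated group $L$ there are $\Gamma$-limit groups $L_1,\dots,L_s$ with the following property.
Every homomorphism $L\to\Gamma$ can be written $\psi\circ p$, where $p\colon L\to L_i$ is onto for some $i$, and $\psi\colon L_i\to\Gamma$ is locally injective.
\end{enumerate}
\end{theo}

\begin{theo}\label{res: uniform}
Every finitely generated subgroup $H$ of a hyperbolic group $\Gamma$ is uniformly Hopfian.
\end{theo}

\begin{proof}
For a $\Gamma$-limit group $L$, let $N(L)$ be the supremum of the ascents of those endomorphisms of $L$ that factor through $H$.
We show that $N(L)$ is always finite.
The case $L=H$ is the theorem.

Suppose not.
By the first part of Theorem~\ref{res: MR}, there is $L$ with $N(L)=\infty$, such that $N(L')<\infty$ whenever $L'$ is a $\Gamma$-limit group and a proper quotient of $L$.
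Let $L_1,\dots,L_s$ be given by the second part.

Consider an endomorphism $\phi=q\circ f$, where $f\colon L\to H$ and $q\colon H\to L$.
We factor the homomorphism $f\circ\phi$ as $\psi\circ p$, with $p\colon L\to L_i$ onto and $\psi$ locally injective.
The image of $\psi$ lies in $H$.

If $p$ is injective, then $f\circ\phi$ is locally injective, and so is $\phi$.
Its ascent is then bounded in terms of $L$ by Corollary~\ref{res: loc inj}.

Otherwise $N(L_i)<\infty$.
We have $\phi^2=(q\psi)\circ p$, and $p\circ(q\psi)$ is an endomorphism of $L_i$ that factors through $H$.
By Lemma~\ref{res: ab},
\[
\nu(\phi)\leq2\nu(\phi^2)\leq 2N(L_i)+2.
\]
There are finitely many indices $i$, so $N(L)<\infty$, a contradiction.
\end{proof}

\begin{defi}
Let $\phi$ be an endomorphism of a group $\Gamma$.
A finitely generated subgroup $Q$ is \emph{periodic} if $\phi^q(Q)$ is conjugate to $Q$ in $\Gamma$ for some $q\geq1$.
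\end{defi}

\begin{coro}\label{res: periodic}
If $\Gamma$ is hyperbolic, every iterate of $\phi$ is injective on every periodic subgroup.
\end{coro}

\begin{proof}
For all $j\geq1$, the map $\phi^{jq}$ followed by a conjugation is a surjective endomorphism of $Q$, and $Q$ is Hopfian.
\end{proof}

\section{Structure of endomorphisms}

\subsection{Adapted splittings}

Let $L$ be a finitely generated torsion-free group.
A \emph{free splitting} of $L$ is a splitting with trivial edge stabilizers.
Its \emph{factors} are the non-trivial vertex stabilizers.
They are finitely generated and malnormal, they fall into finitely many conjugacy classes, and two distinct factors intersect trivially.
A non-trivial elliptic subgroup fixes a unique vertex, which therefore lies in every subtree invariant under that subgroup.

Let $\mathcal Q$ be a finite family of non-trivial finitely generated subgroups.
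We say that $L$ is \emph{indecomposable relative to $\mathcal Q$} if every free splitting in which the members of $\mathcal Q$ are elliptic is a point.
By Grushko's theorem, $L$ always has a free splitting in which the members of $\mathcal Q$ are elliptic, and each factor is indecomposable relative to the conjugates of members of $\mathcal Q$ that it contains.
We call it a \emph{Grushko splitting relative to $\mathcal Q$}.
If $\mathcal Q$ is empty, its factors are one-ended.

\begin{defi}
Let $\phi$ be an injective endomorphism of $L$.
A free splitting of $L$ is \emph{adapted} to $\phi$ if the following hold.
\begin{enumerate}
\item Every factor is mapped by $\phi$ into a factor.
\item If $P$ is a factor and $\phi^q(P)\subset gPg\m$ for some $q\geq1$ and $g\in L$, then $\phi^q(P)=gPg\m$.
\end{enumerate}
A factor as in the second item is called \emph{recurrent}.
\end{defi}

In an adapted splitting, $\phi$ induces a self-map $\sigma$ of the finite set of conjugacy classes of factors.
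The recurrent factors correspond to its periodic points.
So every factor is mapped into a recurrent one by all high iterates of $\phi$.

If $P$ is recurrent, then $\phi(P)$ is itself a recurrent factor.
Indeed, let $P'$ be the factor containing $\phi(P)$.
Then $\phi^{q-1}(P')$ is elliptic and contains the factor $\phi^q(P)$, so it equals $\phi^q(P)$.
By injectivity, $P'=\phi(P)$.

Given a free splitting $T$ and $j\geq0$, let $T^{(j)}$ be the minimal subtree of $\phi^j(L)$ in $T$, with $L$ acting through $\phi^j$.
It is a free splitting of $L$.
Its factors are the non-trivial preimages $\phi^{-j}(P)$ of factors of $T$.

\begin{lemm}\label{res: pullback}
If $T$ is adapted, then $T^{(j)}$ is adapted and has the same recurrent factors as $T$.
\end{lemm}

\begin{proof}
If $V$ is a factor of $T^{(j)}$, then $\phi^j(V)$ is elliptic in $T$, hence so is $\phi^{j+1}(V)$.
So $\phi(V)$ is elliptic in $T^{(j)}$.

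If $P$ is recurrent in $T$, then $\phi^j(P)$ is a factor of $T$, so $P$ is a factor of $T^{(j)}$.
Conversely, let $V$ be a factor of $T^{(j)}$ such that $\phi^q(V)$ is conjugate into $V$.
For a large multiple $i$ of $q$, the group $\phi^i(V)$ lies both in a conjugate of $V$ and in a recurrent factor $P$ of $T$.
Both are factors of $T^{(j)}$, so $V$ is conjugate to $P$.
\end{proof}

The next lemma is a relative version of Takahasi's argument \cite{Tak,IT}.

\begin{lemm}\label{res: takahasi}
Let $\psi$ be an injective endomorphism of a non-trivial finitely generated torsion-free group $A$, admitting an adapted free splitting $T$.
Let $\mathcal Q$ be a finite family of non-trivial finitely generated subgroups, such that $\psi(Q)$ is conjugate to $Q$ for each $Q\in\mathcal Q$.
If $A$ is indecomposable relative to $\mathcal Q$, then $\psi$ is onto.
\end{lemm}

\begin{proof}
Let $A_j=\psi^j(A)$, let $T_j\subset T$ be its minimal subtree, and let $\Delta_j=A_j\backslash T_j$.
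The inclusion $T_{j+1}\subset T_j$ induces a map of graphs $\Delta_{j+1}\to\Delta_j$.
We first show that it is an isomorphism for $j$ large.

The group $A_j$ is indecomposable relative to $\psi^j(\mathcal Q)$.
Hence each edge of $\Delta_j$ is the image of an edge in the minimal subtree of $\psi^j(Q)$, for some $Q\in\mathcal Q$.
Otherwise, collapsing all the other orbits of edges would give a non-trivial free splitting of $A_j$ in which the groups $\psi^j(Q)$ are elliptic.
Now $\psi^j(Q)$ is conjugate to $Q$ in $A$, and $Q$ has finitely many orbits of edges in its minimal subtree.
So the size of $\Delta_j$ is bounded.
Moreover $\psi^{j+1}(Q)$ is conjugate to $\psi^j(Q)$ in $A_j$, so $\Delta_{j+1}\to\Delta_j$ is onto.
It is therefore an isomorphism for $j$ large.

\medskip
We now compare vertex stabilizers.
Every factor of $T^{(j)}$ lies in a factor of $T^{(j+1)}$.
Such a chain of systems of free factors is eventually constant.
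Indeed, by the theorems of Kurosh and Grushko, the sum of the ranks of the factors, taken up to conjugacy, is non-decreasing and bounded.
Once it is constant, the number of conjugacy classes of factors is non-increasing.
Once both are constant, so are the factors.

Take $j$ so large that $T^{(j)}$ and $T^{(j+1)}$ have the same factors and $\Delta_{j+1}\to\Delta_j$ is an isomorphism.
The conjugacy classes of these factors correspond to the vertices of $\Delta_j$ with non-trivial group, and likewise for $\Delta_{j+1}$.
On these vertices, the map $\Delta_{j+1}\to\Delta_j$ is the map $\sigma$ of $T^{(j)}$.
Thus $\sigma$ is injective, hence a permutation, and all the factors of $T^{(j)}$ are recurrent.
By Lemma~\ref{res: pullback} they are recurrent factors of $T$, so their images under $\psi^j$ and $\psi^{j+1}$ are factors of $T$.
It follows that for every vertex $x$ of $T_{j+1}$, the stabilizers of $x$ in $A_j$ and in $A_{j+1}$ are both trivial or both equal to its stabilizer in $A$.

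\medskip
Let $e$ be an edge of $T_j$ with origin $x\in T_{j+1}$.
Since $\Delta_{j+1}\to\Delta_j$ is an isomorphism, $e=ge'$ for some edge $e'$ of $T_{j+1}$ with origin $x$ and some $g\in A_j$ fixing $x$.
Then $g\in A_{j+1}$, so $e$ lies in $T_{j+1}$.
Hence $T_j=T_{j+1}$.
The groups $A_j$ and $A_{j+1}$ have the same orbits and the same vertex stabilizers in this tree, so they are equal.
Since $\psi$ is injective, $\psi(A)=A$.
\end{proof}

\subsection{One-ended factors}

Let $P$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group $\Gamma$.
We write $\Mod(P)$ for the group generated by the inner automorphisms of $P$ and the Dehn twists of its splittings over cyclic subgroups.
The following statement is the outcome of the shortening argument of Rips and Sela.

\begin{theo}[{\cite[Section~7]{RS}, see also \cite{Sela09,Perin}}]\label{res: shortening}
Up to conjugation in $\Gamma$ and precomposition by $\Mod(P)$, there are only finitely many embeddings of $P$ in $\Gamma$.
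\end{theo}

Call a subgroup of $P$ \emph{rigid} if it is elliptic in every action of $P$ on a tree with cyclic (possibly trivial) edge stabilizers.
A Dehn twist agrees with an inner automorphism on each vertex group of its splitting.
So every element of $\Mod(P)$ agrees with an inner automorphism on each rigid subgroup.
An injective endomorphism of $P$ maps rigid subgroups to rigid subgroups, as one sees by pulling back actions.

\begin{lemm}\label{res: JSJ}
Either $P$ is hyperbolic, or it contains a non-abelian rigid subgroup.
\end{lemm}

\begin{proof}
The group $P$ is torsion-free and CSA, and its abelian subgroups are cyclic.
By \cite[Theorem~9.5]{GL} it has a JSJ decomposition over cyclic groups, in which each vertex group is rigid, cyclic, or the fundamental group of a compact surface.
Suppose that no vertex group is rigid and non-abelian.
Then $P$ is a finite graph of cyclic groups and surface groups, with cyclic edge groups.
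It contains no Baumslag--Solitar group, so it is hyperbolic by the combination theorem \cite{BF}.
\end{proof}

For the rest of this subsection and the next one, $\phi$ is an endomorphism of a torsion-free hyperbolic group $\Gamma$.
We fix $N\geq\nu(\phi)$ and set $L=\phi^N(\Gamma)$.
Thus $\phi$ restricts to an injective endomorphism of $L$.

\begin{prop}\label{res: cohopf}
Let $P$ be a one-ended free factor of $L$.
If $\phi^q(P)\subset gPg\m$ for some $q\geq1$ and $g\in L$, then $\phi^q(P)=gPg\m$.
\end{prop}

\begin{proof}
Let $\psi=\iota_g\m\circ\phi^q$.
It is injective on $L$, it maps $P$ into $P$, and $\psi^i(\Gamma)\subset L$ for $i\geq N$.
It suffices to prove that some positive power of $\psi$ maps $P$ onto $P$.
If $P$ is hyperbolic, it is co-Hopfian \cite{Sela97} and we are done.
So we may assume that $P$ contains a non-abelian rigid subgroup $R$.

By Theorem~\ref{res: shortening} there are $j<j'$, $h\in\Gamma$ and $\beta\in\Mod(P)$ such that $\psi^{j'}=\iota_h\circ\psi^j\circ\beta$ on $P$.
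Compose on the left with $\psi^i$, where $i\geq N$ and $i+j$ is a multiple of $j'-j$, and replace $\psi$ by $\psi^{j'-j}$.
We get an integer $a$ and an element $u\in L$ such that the map $\alpha=\psi^a$ satisfies, on $P$,
\begin{equation}\label{eqn: main}
\alpha\psi=\iota_u\,\alpha\,\beta.
\end{equation}
The element $u$ conjugates the non-trivial subgroup $\alpha(P)$ of $P$ into $P$.
Since $P$ is malnormal in $L$, we have $u\in P$.
We claim that $u\in\alpha(P)$.

Composing \eqref{eqn: main} with $\psi$, first on the left and then on the right, gives
\[
\iota_{\psi(u)}\,\alpha\,\psi\,\beta=\alpha\psi^2=\iota_u\,\alpha\,\beta\,\psi.
\]
Both $R$ and $\psi(R)$ are rigid.
So there are $x,y\in P$ such that $\beta=\iota_x$ on $R$ and $\beta=\iota_y$ on $\psi(R)$.
Restricting the last identity to $R$, we see that $\psi(u)\cdot\alpha\psi(x)$ and $u\cdot\alpha(y)$ induce the same conjugation on $\alpha\psi(R)$.
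This group is non-abelian, so its centralizer in $\Gamma$ is trivial, and the two elements are equal.
Hence $\psi(u)\in u\,\alpha(P)$.
Since $\psi$ maps $\alpha(P)$ into itself, $\psi^i(u)\in u\,\alpha(P)$ for all $i$.
For $i=a$ this element is $\alpha(u)$, which lies in $\alpha(P)$.
This proves the claim.

Now \eqref{eqn: main} gives $\alpha\psi(P)=u\,\alpha(P)\,u\m=\alpha(P)$.
As $\alpha$ is injective on $P$, we get $\psi(P)=P$.
\end{proof}

\subsection{Endomorphisms of hyperbolic groups}

\begin{prop}\label{res: adapted}
Let $P_1,\dots,P_p$ be subgroups of $L$, each contained in a periodic subgroup of $\Gamma$.
Then $L$ has a free splitting adapted to $\phi$ in which every $P_i$ is elliptic.
\end{prop}

\begin{proof}
We may assume that the $P_i$ are non-trivial.
Let $Q_i\supset P_i$ be periodic.
The groups $\phi^j(Q_i)$, for $j\geq N$, are non-trivial subgroups of $L$.
They fall into finitely many conjugacy classes of $L$, and $\phi$ permutes these classes.
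Indeed, if $\phi^q(Q_i)=\iota_h(Q_i)$, then $\phi^{j+q}(Q_i)$ is the conjugate of $\phi^j(Q_i)$ by $\phi^j(h)\in L$.
Let $\mathcal Q$ be a set of representatives, and let $T$ be a Grushko splitting of $L$ relative to $\mathcal Q$.
We show that $T$ is adapted.

Let $A$ be a factor of $T$, and let $\mathcal Q_A$ represent the $A$-conjugacy classes of those conjugates of members of $\mathcal Q$ that lie in $A$.
This family is finite, by malnormality.
The group $\phi(A)$ is indecomposable relative to $\phi(\mathcal Q_A)$, whose members are elliptic in $T$.
So $\phi(A)$ is elliptic.

Assume now that $\psi=\iota_g\m\circ\phi^q$ maps $A$ into $A$, with $g\in L$.
We must show that $\psi(A)=A$, and we may replace $\psi$ by a power.
So we can assume that $\psi(Q)$ is conjugate to $Q$ in $L$ for each $Q\in\mathcal Q_A$.
By malnormality they are conjugate in $A$.
Consider a Grushko splitting of $A$ relative to the empty family.
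Its factors are one-ended free factors of $L$, and their images under $\psi$ are elliptic.
By Proposition~\ref{res: cohopf}, this splitting is adapted to $\psi$.
Lemma~\ref{res: takahasi} now gives $\psi(A)=A$.

Thus $T$ is adapted, and $\phi^N(P_i)$ is elliptic in $T$ for every $i$.
By Lemma~\ref{res: pullback}, the splitting $T^{(N)}$ has the required properties.
\end{proof}

\subsection{Passing to the limit}

\begin{theo}\label{res: fitting}
Let $\phi$ be an endomorphism of a torsion-free lacunary hyperbolic group $G$.
There are an integer $M\geq \nu(\phi)$ and a decomposition
\[
\phi^M(G)=P_1*\dots*P_p*F_r,
\]
with each $P_i$ non-trivial, satisfying the following.
There are a self-map $\sigma$ of $\{1,\dots,p\}$ and elements $g_i\in\phi^M(G)$ such that $\phi(P_i)\subset g_iP_{\sigma(i)}g_i\m$, with equality whenever $i$ is periodic under $\sigma$.
\end{theo}

\begin{proof}
Write $G$ as a direct limit of torsion-free hyperbolic groups $G_k$ to which $\phi$ lifts, as in Proposition~\ref{res: lift}.
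Consider the triples $(k,M,T)$ such that $\phi$ is injective on $\phi^M(G_k)$ and $T$ is a free splitting of $\phi^M(G_k)$ adapted to $\phi$.
Such triples exist, by Theorem~\ref{res: uniform} and Proposition~\ref{res: adapted}.
Choose one for which the integer $\kappa(T)$ is minimal.

The isomorphism $\phi^i\colon\phi^M(G_k)\to\phi^{M+i}(G_k)$ commutes with $\phi$.
So it transports $T$ to an adapted splitting of $\phi^{M+i}(G_k)$ with the same complexity.
For $i$ large, each factor of the new splitting lies in a recurrent factor of the old one.
We may therefore assume that every factor of $T$ lies in a periodic subgroup of $G_k$.
Write the decomposition given by $T$ as
\[
\phi^M(G_k)=P_1^k*\dots*P_p^k*F_r,\qquad \kappa(T)=p+r.
\]

Fix $l\geq k$, and let $P_i^l$ be the image of $P_i^k$ in $G_l$.
It lies in a periodic subgroup of $G_l$, so all the iterates of $\phi$ are injective on it (Corollary~\ref{res: periodic}).
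Let $A=P_1^l*\dots*P_p^l*F_r$ be the abstract free product, and let $\theta\colon A\to\phi^M(G_l)$ be the natural epimorphism.
The obvious free splitting of $A$ has complexity at most $p+r$, with equality only if all the groups $P_i^l$ are non-trivial.

Choose $j\geq1$ such that $\phi$ is injective on $L=\phi^{M+j}(G_l)$.
Each subgroup $\phi^j(P_i^l)$ of $L$ lies in a periodic subgroup of $G_l$.
By Proposition~\ref{res: adapted}, $L$ has an adapted free splitting $T'$ in which all of them are elliptic.
By minimality, $\kappa(T')\geq p+r$.
Apply Proposition~\ref{res: complexity} to the epimorphism $\phi^j\circ\theta\colon A\to L$.
It shows that the groups $P_i^l$ are non-trivial and that $\phi^j\circ\theta$ is injective.
Hence $\theta$ is an isomorphism, and $\phi$ is injective on $\phi^M(G_l)$.

This holds for every $l\geq k$, with the same $M$.
The group $\phi^M(G)$ is the direct limit of the groups $\phi^M(G_l)$.
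So $\phi$ is injective on it, and it is the free product of $F_r$ and of the images $P_i$ of the groups $P_i^k$.
Each $P_i$ is non-trivial, because $P_i^k$ is finitely generated and survives in every $G_l$.
Finally, the required inclusions and equalities hold in $G_k$ since $T$ is adapted, and they pass to $G$.
\end{proof}

\begin{coro}\label{res: FA}
Let $G$ be a torsion-free lacunary hyperbolic group that maps neither onto $\Z$ nor onto a non-trivial free product.
For every endomorphism $\phi$ there is $M$ such that $\phi$ restricts to an automorphism of $\phi^M(G)$, and $G=\ker\phi^M\rtimes\phi^M(G)$.
\end{coro}

\begin{proof}
In Theorem~\ref{res: fitting} we have $r=0$ and $p\leq1$, so $\phi$ is bijective on $\phi^M(G)$.
The epimorphism $\phi^M\colon G\to\phi^M(G)$ then restricts to a bijection of $\phi^M(G)$, which gives the semidirect product.
\end{proof}

\section{Examples}

\subsection{An endomorphism with infinite ascent}

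The first example combines a central extension, of the kind used in \cite[Section~5]{OOS}, with the Frobenius map.

\begin{theo}\label{res: not strong}
There is a lacunary hyperbolic group with an endomorphism of infinite ascent.
\end{theo}

\begin{proof}
Let $F$ be the free group on $a,b$.
Fix an infinite $C'(1/6)$ family of cyclically reduced words, none of which is a proper power.
We select from it a sequence $r_1,r_2,\dots$ of increasing lengths, to be specified below.
Let $R_k$ be the normal closure of $r_1,\dots,r_k$, and let $R=\bigcup_k R_k$.
Set
\[
A_k=F/[F,R_k]R_k^2,\qquad A=F/[F,R]R^2,
\]
where $R_k^2$ and $R^2$ are the subgroups generated by squares.
Small cancellation presentations without proper powers are aspherical, so their relation modules are free on the relators \cite{LS}.
Hence the image $Z_k$ of $R_k$ in $A_k$ is a central elementary abelian $2$-group with basis $r_1,\dots,r_k$.
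Likewise the image $Z$ of $R$ in $A$ has basis $(r_j)_{j\geq1}$.
The group $A_k$ is hyperbolic, as a finite extension of $F/R_k$.

Let $W_j$ be the additive group of the ring $\mathbb F_2[t]/(t^{2^j}-1)$, and let $x$ act on $W_j$ by multiplication by $t$.
Set
\[
B_k=(W_1\oplus\dots\oplus W_k)\rtimes\langle x\rangle,\qquad B=\Big(\bigoplus_{j\geq1}W_j\Big)\rtimes\langle x\rangle,
\]
with $x$ of infinite order.
Identify $r_j$ with the unit element $1\in W_j$, and define
\[
G_k=A_k*_{Z_k}B_k,\qquad G=A*_ZB.
\]
These groups are generated by $a,b,x$, and $G$ is the direct limit of the groups $G_k$.
Each $G_k$ is an amalgam of hyperbolic groups over a finite group, so it is $\delta_k$-hyperbolic for some $\delta_k\geq1$.
It only depends on $r_1,\dots,r_k$.
We choose $r_{k+1}$ with $|r_{k+1}|>k\delta_k$.

\medskip
Let $g\in G_k$ be non-trivial, of length less than $|r_{k+1}|/2$.
If $g\in Z_k$, it survives in $G$.
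Otherwise, put a shortest word for $g$ in reduced form in the amalgam.
Each syllable in $A_k\setminus Z_k$ is a product of some letters of this word and of elements of $Z_k$.
So its image in $F/R_k$ is non-trivial and has length less than $|r_{k+1}|/2$.
A geodesic word for this image contains no more than half of any relator $r_j$.
By Greendlinger's lemma it is non-trivial in $F/R$, so the syllable maps to $A\setminus Z$.
The syllables in $B_k\setminus Z_k$ map to $B\setminus Z$.
Thus the image of $g$ is reduced, hence non-trivial.
By Theorem~\ref{res: OOS}, the group $G$ is lacunary hyperbolic.

\medskip
The map $w\mapsto w^2$ is a ring endomorphism of $\mathbb F_2[t]/(t^{2^j}-1)$.
Together with $x\mapsto x^2$, these maps define an endomorphism of $B$ that fixes $Z$ pointwise.
Extend it by the identity of $A$ to an endomorphism $\phi$ of $G$.
The iterate $\phi^i$ sends $1+t\in W_j$ to $1+t^{2^i}$, which vanishes exactly when $i\geq j$.
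So $\ker\phi^{j-1}\neq\ker\phi^j$ for every $j\geq1$.
\end{proof}

\subsection{Endomorphisms with unbounded ascent}

The second example uses Coulon and Guirardel's version of Ol'shanski\u\i's small cancellation theorem \cite{Ols}.
We state it in the torsion-free case.

\begin{theo}[{\cite[Theorem~5.3]{CG}}]\label{res: sc}
Let $H$ be a torsion-free hyperbolic group, let $N$ be a normal subgroup, and let $H_1,\dots,H_s$ be finitely generated non-elementary subgroups of $N$.
For every finite subset of $H$, there is an epimorphism $\pi$ from $H$ onto a non-elementary torsion-free hyperbolic group that is injective on this subset, with $\ker\pi\subset N$ and $\pi(H_1)=\dots=\pi(H_s)$.
\end{theo}

Recall that in a non-elementary torsion-free hyperbolic group, a finite intersection of non-trivial normal subgroups is non-elementary.

\begin{lemm}\label{res: step}
Let $\Gamma$ be a non-elementary torsion-free hyperbolic group, $K$ a non-trivial normal subgroup, $E\subset\Gamma$ a finite subset, and $m\geq1$.
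There are a non-elementary torsion-free hyperbolic group $Q$, an epimorphism $p\colon\Gamma\to Q$ and an endomorphism $\psi$ of $Q$ such that
\begin{enumerate}
\item $1\neq\ker p\subset K$, and $p$ is injective on $E$;
\item $\psi(Q)\subset p(K)$;
\item $\psi^{m-1}(w)\neq1$ and $\psi^m(w)=1$ for some $w\in Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
We build $(Q',p',\psi')$ for $m$ from the triple $(Q,p,\psi)$ for $m-1$.
When $m=1$ we start from the trivial group $Q$.
In both cases $\ker p\neq1$ and $\psi(Q)\subset p(K)$.

Let $H=\Gamma*Q$.
Let $f\colon H\to Q$ be equal to $p$ on $\Gamma$ and to $\psi$ on $Q$.
Let $N$ be the intersection of $\ker f$ with the kernel of the map $H\to\Gamma/K$ that kills $Q$.
Then $N\cap\Gamma=K\cap\ker p$ is non-elementary.
Choose two distinct finitely generated non-elementary subgroups $H_1,H_2$ of $N\cap\Gamma$.
For each $q$ in a finite generating set of $Q$, choose $k_q\in K$ with $p(k_q)=\psi(q)$.
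Then $qk_q\m\in N$.
Let $H_3$ be generated by $H_1$ and the elements $qk_q\m$.

Theorem~\ref{res: sc} provides an epimorphism $\pi\colon H\to Q'$.
We require it to be injective on $E$ and, if $m\geq2$, not to kill $\psi^{m-2}(w)$, where $w$ is given by the third item for $m-1$.
Let $p'$ be the restriction of $\pi$ to $\Gamma$.
Since $\pi(H_3)=\pi(H_1)$, we have $\pi(Q)\subset p'(K)$, so $p'$ is onto.
Its kernel lies in $N\cap\Gamma\subset K$, and is non-trivial because $p'(H_1)=p'(H_2)$.

The map $f$ descends to an epimorphism $\bar f\colon Q'\to Q$.
Set $\psi'=\pi|_Q\circ\bar f$.
Its image is $\pi(Q)\subset p'(K)$.
Since $\bar f\circ\pi|_Q=\psi$, we have $(\psi')^{i+1}=\pi\circ\psi^i\circ\bar f$ for all $i\geq0$.
If $m\geq2$, any preimage of $w$ under $\bar f$ satisfies the third item.
If $m=1$, then $\psi'$ is trivial and any non-trivial element of $Q'$ does.
\end{proof}

\begin{theo}\label{res: not uniform}
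There is a torsion-free lacunary hyperbolic group that is not uniformly Hopfian.
\end{theo}

\begin{proof}
Start with a free group $G_0$ of rank two.
Suppose that we have built a non-elementary torsion-free $\delta_k$-hyperbolic quotient $G_k$, with endomorphisms $\phi_1,\dots,\phi_k$ and elements $w_1,\dots,w_k$ such that $\phi_j^{j-1}(w_j)\neq1$ and $\phi_j^j(w_j)=1$.
The normal subgroup $K=\bigcap_{j\leq k}\ker\phi_j$ is non-trivial (for $k=0$ we take $K=G_0$).
Choose $\rho_k\geq k\delta_k$, larger than the previous radii and than the lengths of the elements $\phi_j^{j-1}(w_j)$.

Apply Lemma~\ref{res: step} to $G_k$ and $K$, with $m=k+1$ and $E$ the ball of radius $\rho_k$.
This gives a quotient $G_{k+1}$, an endomorphism $\phi_{k+1}$ and an element $w_{k+1}$.
The kernel of $G_k\to G_{k+1}$ lies in $K$, so $\phi_1,\dots,\phi_k$ descend to $G_{k+1}$.
The elements $\phi_j^{j-1}(w_j)$ remain non-trivial, and the induction continues.

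The direct limit $G$ is torsion-free, and $G_k\to G$ is injective on the ball of radius $\rho_k$.
So $G$ is lacunary hyperbolic by Theorem~\ref{res: OOS}.
Each $\phi_j$ induces an endomorphism of $G$ whose ascent is at least $j$.
\end{proof}

\end{document}
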